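\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\ind}{{\rm ind}}
\newcommand{\plex}[1]{\ensuremath{[{#1}]}}

\title{Normalizing Topologically Minimal Surfaces by Isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an index $n$ topologically minimal surface in a closed, orientable, irreducible, triangulated 3-manifold either lies in a ball or is isotopic to a surface whose local indices add up to at most $n$. For $n\ge 3$, Bachman reached this bound only after compressing the surface. When the manifold has boundary we use $\bdy$-compressions and destabilizations, but no other compressions.
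\end{abstract}
\maketitle

\section{Introduction}

A minimal surface in a Riemannian 3-manifold is a critical point of area, and its Morse index counts the directions in which area can be decreased. Bachman \cite{Bac10} found a topological counterpart. He calls a surface {\it topologically minimal} if its complex of compressing disks is empty or non-contractible. Its {\it index} is the least $n$ for which this complex fails to be $(n-1)$-connected.

Minimal surfaces are often studied one small ball at a time. One would like to study a topologically minimal surface one tetrahedron at a time, without leaving its isotopy class. We show that in a closed irreducible manifold this can be done for every index and every triangulation.

\subsection{Normal forms in higher index.}

The surfaces of index 0 are incompressible, and Kneser \cite{Kne} and Haken \cite{Hak} isotoped them to normal surfaces. Those of index 1 are strongly irreducible \cite{CG}, and Rubinstein \cite{Rub} and Stocking \cite{Sto} isotoped them to almost normal surfaces. Index 2 is treated in preprints of Bachman \cite{Bac03} and Johnson \cite{Joh}. To unify these results, Bachman defined a {\it local index} for a surface in a tetrahedron. It is 0 for normal disks, and 1 for octagons and tubed pairs of normal disks. His general result is the following.

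\begin{thm}[\cite{BacI}]
\label{t:old}
Isotopies, compressions and $\bdy$-compressions carry a topologically minimal surface of index $n$ to a surface whose local indices add up to at most $n$.
\end{thm}

The compressions appear once $n\ge 3$. Later papers \cite{BacII}, \cite{BDS} quote Theorem \ref{t:old} as a statement about isotopy, but the argument in \cite{BacI} does compress, as \cite{BacIII} records. We know of no earlier proof of the isotopy statement for $n\ge 3$. It is our main result.

\begin{thm}
\label{t:closed}
Let $M$ be a closed, orientable, irreducible 3-manifold with any triangulation. Let $H\subset M$ be a connected, orientable, topologically minimal surface of index $n$ that does not lie in a ball. Then $H$ is isotopic to a surface $H'$ that meets each face in normal arcs, is topologically minimal in each tetrahedron, and has local indices adding up to at most $n$.
\end{thm}

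With boundary, the only compressions we need remove trivial handles, and each one improves the bound.

\begin{thm}
\label{t:bounded}
Let $M$ be a compact, orientable, irreducible, triangulated 3-manifold with incompressible boundary, and let $H$ be properly embedded and otherwise as above. Then isotopies, $\bdy$-compressions and some number $s\ge 0$ of destabilizations carry $H$ to a surface $H'$ whose local indices add up to at most $n-2s$. If $H$ is closed, no $\bdy$-compression is used.
\end{thm}

So a closed, unstabilized surface is always normalized by isotopy. We show the same for every closed surface when each interior edge has an interior endpoint, as in a barycentric subdivision. One case remains: closed stabilized surfaces, which can be topologically minimal \cite{Lee}, in the other triangulations of manifolds with boundary. There we do not know whether $s=0$ can always be achieved. (For $n=2$ this is asserted in \cite{BacI}; we do not reprove that case.)

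We also control the pieces of $H'$. Apart from vertex-linking triangles, the loops of $H'\cap\bdy\Delta$ on a tetrahedron $\Delta$ are parallel. Together they meet each edge of the three opposite pairs in $a_\Delta$, $b_\Delta$ and $a_\Delta+b_\Delta$ points respectively.

\begin{thm}
\label{t:pieces}
In Theorems \ref{t:closed} and \ref{t:bounded} we may arrange that
\[\sum_\Delta a_\Delta b_\Delta\le n \qquad\mbox{and}\qquad \sum_F (1-\chi(F))\le n,\]
where $F$ runs over the components of all the surfaces $H'\cap\Delta$. These components come from a finite list that depends only on $n$.
\end{thm}

Finiteness of the pieces and the second inequality are due to Bachman \cite{BacIII}, for the surfaces of Theorem \ref{t:old}. The first inequality sharpens his bound, which is linear in $a_\Delta+b_\Delta$. The product $ab$ is exactly the local index of a helicoid \cite{BacII}, and it also appears in work on the 3D-index \cite{GHHR}.

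The proof does not try to avoid compressing. We show instead that the topology lost near the edges and faces consists of tubes parallel to edges and of trivial handles, and that each loss lowers the index by at least two. A tube that is not a trivial handle can be put back inside a tetrahedron at a cost of at most one. A trivial handle can be put back at a cost of at most two, using two tubes to a vertex-linking sphere.

\section{Compressing Disks, Disk Complexes and Tubes}

From now on $M$ is compact, connected, orientable and irreducible, with incompressible or empty boundary. It has a triangulation $\TT$, in which faces of one tetrahedron may be identified. Surfaces are orientable and properly embedded, and corners are rounded without comment.

\begin{dfn}
Let $U$ be a regular neighborhood of $\TT^1$, made of a ball at each vertex and a handle $U_e=D\times I$ along each edge $e$. Here $D$ is a half-disk if $e\subset \bdy M$, and a disk otherwise; we call $e$ a {\it boundary} or {\it interior} edge accordingly. Let $M^1$ be the closure of $M-U$. Let $M^\bdy\cong M$ be the result of removing only the balls and handles of vertices and edges in $\bdy M$.

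The faces cut the handlebody $M^1$ into balls, which we still call tetrahedra. They cut $A_e=U_e\cap M^1$ into {\it rectangles}. A surface $G$ is {\it level} if it misses the vertex balls and meets each $U_e$ in slices $D\times\{t\}$. We write $G^1=G\cap M^1$ and $G^\bdy=G\cap M^\bdy$. The part of a rectangle between consecutive arcs of $G$ is a {\it gap}.
\end{dfn}

Below, $Q$ is $M$, $M^\bdy$, $M^1$ or a tetrahedron, and $F\subset Q$ is a surface with no closed component lying in a ball.

\begin{dfn}
A {\it compressing disk} for $F$ meets $F$ exactly in its boundary, which is a loop bounding no disk in $F$. An {\it edge-compressing disk} $E$ has boundary $\alpha\cup\beta$, where $\alpha=E\cap F$, and the {\it base} $\beta=E\cap\bdy Q$ crosses a gap from one arc of $F$ to the other. The {\it trace} of either kind of disk is its intersection with $F$. Isotopies keep the base, and the ends of the trace, inside their rectangle.

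The complex $\plex{\CC\EE(F)}$ has a vertex for each isotopy class of these disks, and a simplex for each set of classes with disjoint representatives. The compressing disks span the subcomplex $\plex{\CC(F)}$. Together with the edge-compressing disks along boundary edges they span $\plex{\CC\EE_\bdy(F)}$.
\end{dfn}

\begin{dfn}
For a complex $X$ that is empty or non-contractible, $\ind\, X$ is $0$ if $X=\emptyset$, and otherwise the least $n$ with $\pi_{n-1}(X)$ non-trivial. The {\it index} of $H\subset M$ is $\ind\plex{\CC(H)}$. The {\it local index} of a surface $F$ in a tetrahedron is $\ind\plex{\CC\EE(F)}$, and $F$ is {\it topologically minimal} there when this is defined.

Let $h(X)$ be the least $k\ge 0$ with $\tilde H_{k-1}(X;\mathbb Z)\ne 0$, where $\tilde H_{-1}(\emptyset)=\mathbb Z$, and let $h(X)=\infty$ if there is none. For a level surface $G$ put
\[\ell(G)=\sum_\Delta h\plex{\CC\EE(G\cap\Delta)}.\]
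\end{dfn}

If $h(X)<\infty$, then $\ind\, X$ is defined and at most $h(X)$. A cone has $h=\infty$. By the K\"unneth formula, a join satisfies $h(X*Y)\ge h(X)+h(Y)$.

\begin{lem}
\label{l:disks}
\begin{enumerate}
\item A disk is determined up to isotopy by its side of $F$ and the isotopy class of its trace. A disjoint family of disks is determined up to isotopy by its traces and sides.
\item Finitely many traces in general position are realized by disks, any two of which are disjoint if their traces are.
\item If a disk fails to be a compressing or edge-compressing disk only because its interior meets $F$ in inessential loops, then its trace is the trace of a genuine one.
\end{enumerate}
Parts (1) and (2) also hold for disks bounded by inessential loops.
\end{lem}

\begin{proof}
Part (1) holds because $Q$ cut along $F$ is irreducible. Part (3) follows by surgering the disk along innermost subdisks of $F$.

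For (2), make the bases straight. Boundaries of properly embedded disks cross an even number of times, so disjoint traces have disjoint bases. Fix one disk $D$. If others meet it in loops, choose a loop of some $D'\cap D$ that bounds a subdisk $d\subset D$ containing no other such loop. Replace the corresponding subdisk of $D'$ with a copy of $d$. A disk that missed $D'$ misses $d$, so no disjointness is lost. Remove all loops from $D$ in this way, and repeat for each $D$.
\end{proof}

Thus our complexes are flag complexes of cooriented loops and arcs on $F$. We use the bigon criterion for loops and arcs \cite{FM} freely.

\begin{lem}{\rm [cf. \cite{McC}; \cite{Bac10}, Theorem 4.7.]}
\label{l:homology}
If $H\subset M$ is connected, has index $n$ and does not lie in a ball, then $h\plex{\CC(H)}=n$.
\end{lem}

\begin{proof}
By the Hurewicz theorem only $n=2$ needs proof. The disks on one side of $H$ span an empty or contractible subcomplex. To see this, fix such a disk $D_0$, and realize a finite subcomplex by disks that meet $D_0$ only in arcs. Choose an arc of some $D\cap D_0$ cutting off a subdisk of $D_0$ that contains no other whole arc. Surgery along this subdisk turns $D$ into two disks, at least one essential. That one misses $D$ and all the disks that missed $D$, and it meets $D_0$ less. Repeating this homotopes the finite subcomplex into the star of $D_0$.

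So when $n=2$, the vertices of $\plex{\CC(H)}$ are partitioned between two contractible subcomplexes, and $\plex{\CC(H)}$ is homotopy equivalent to a suspension. Its fundamental group is free and non-trivial, so its first homology is non-zero.
\end{proof}

For the next two lemmas, let $X=X(F)$ be spanned by the compressing disks and the edge-compressing disks along some set $\mathcal A$ of edges. Let $Y$ be defined likewise from a larger set. A simplex $\sigma$ of $Y$, possibly empty, is {\it new} if it has no vertex in $X$. Write $|\sigma|$ for its number of vertices. Removing a neighborhood of its disks from $Q$ leaves a copy of $Q$, and we write $F/\sigma$ for the part of $F$ in this copy.

\begin{lem}{\rm [cf. \cite{BacI}, Lemma 3.1.]}
\label{l:filter}
\begin{enumerate}
\item If $h(Y)\le k$, some new $\sigma$ has $|\sigma|+h(X(F/\sigma))\le k$.
\item If $h(X)\le k<h(Y)$, some non-empty new $\sigma$ has $|\sigma|+h(X(F/\sigma))\le k+1$.
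\end{enumerate}
\end{lem}

\begin{proof}
Cutting $F$ along the traces of $\sigma$ preserves essentiality, isotopy and disjointness for the loops and arcs that miss them. By Lemma \ref{l:disks}, $X(F/\sigma)$ is therefore the part of $X$ adjacent to every vertex of $\sigma$. Filter the augmented chain complex of $Y$ by the number of vertices outside $X$. The quotients are sums of the complexes $\tilde C_{*-|\sigma|}(X(F/\sigma))$, and (1) follows. In (2) we have $H_j(Y,X)\ne 0$ for $j=h(X)$, so $\tilde H_{j-|\sigma|}(X(F/\sigma))\neq 0$ for some non-empty $\sigma$.
\end{proof}

\begin{lem}
\label{l:cone}
Suppose $h(X(F))<\infty$. If a loop of $\bdy F$ bounds a disk in $\bdy Q$ that misses the rectangles along $\mathcal A$, then it bounds a disk component of $F$.
\end{lem}

\begin{proof}
Otherwise take an innermost loop in that disk that bounds no disk component. By Lemma \ref{l:disks}(3), a parallel loop in $F$ bounds a compressing disk. Every other trace can be isotoped off this loop, so $X(F)$ is a cone.
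\end{proof}

\begin{dfn}
A {\it stabilization} of a surface is its connected sum with a standard torus in a small ball. Up to isotopy it depends only on the component chosen. A tube is a stabilization if its meridian disk meets a compressing disk on the other side in one point.

A {\it tube along an edge} of a level surface $G$ has core $\{p\}\times J\subset U_e$ and joins two consecutive slices. Several tubes may join the same slices, and up to isotopy the distinct points $p$ do not matter. We call $H$ a {\it tubing} of $G$ if it is isotopic to the result of attaching tubes along edges to $G$ and then stabilizing.
\end{dfn}

The tubes and stabilizations number $(\chi(G)-\chi(H))/2$ in all. If no closed component of $H$ lies in a ball, the same is true of $G^1$, and so no $G\cap\Delta$ has a closed component.

\begin{dfn}
Let $S$ be a surface in a ball $B$. Add a collar to $B$ and extend $S$ across it. We attach a {\it band} if the extension is a product with one band added, along an arc of $\bdy B$ that meets $S$ in its endpoints. We attach a {\it cap} if it is a product with one innermost loop capped off. A surface with non-empty boundary is {\it standard} if it is obtained from a single disk by bands and caps.
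\end{dfn}

We recognize standard surfaces as follows. Start with disjoint disks in $B$ and disjoint arcs in $\bdy B$. Attach a band or a parallel tube along each arc, and then attach caps. If the result is connected and has boundary, it is standard. Indeed, a tube is a band followed by a dual band, and bands forming a spanning tree may be attached first.

\begin{lem}
\label{l:standard}
Let $S$ and $S_0$ be standard surfaces with the same boundary, with $S_0$ planar. Then $S$ is isotopic rel boundary to a surface obtained from $S_0$ by stabilizations.
\end{lem}

\begin{proof}
Color the sides of $S$ black and white, and let $\Sigma$ be the black part of $\bdy B$. For a finite set $Z\subset\Sigma$ meeting each component, join each point of $Z$ to the center of $B$ by a radial {\it leg}. Let $V(\Sigma,Z)$ be a regular neighborhood of $\Sigma$ and the legs. Moving $Z$ within $\Sigma$ changes it by an isotopy. We claim that the black side of $S$ is isotopic to some $V(\Sigma,Z)$. This holds for a disk, and we check the four ways of continuing.

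A band along a white arc, or a cap over a white disk, enlarges $\Sigma$ and keeps $Z$.

A band along a black arc cuts $\Sigma$ along that arc, and leaves a short 1-handle bridging the cut. One end of the bridge lies on a component containing a point of $Z$. Move that point next to the end, and slide the end up its leg to the center. The bridge becomes a new leg.

A cap over a black disk with $j$ legs turns those legs into $j-1$ small unknotted loops at the center. Some other leg exists, since the boundary stays non-empty. Sliding one end of each loop down that leg turns the loop into a parallel leg.

This proves the claim. Two legs ending on one component of $\Sigma$ can be made adjacent, and then one of them is a stabilization. So $S$ is obtained by stabilizing the frontier of $V(\Sigma,Z_0)$, where $Z_0$ has one point in each component. That surface is planar and depends only on $\Sigma$. Applied to $S_0$, the same argument shows that it is $S_0$.
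\end{proof}

Since $\ind\le h$, Theorems \ref{t:closed} and \ref{t:bounded} follow from the next statement. In it, $\bdy$-compressing includes discarding any inessential disks that result.

\begin{thm}
\label{t:main}
Let $H_0\subset M$ be a connected, topologically minimal surface of index $n$ that does not lie in a ball. There is a surface $H$, obtained from $H_0$ by $\bdy$-compressions, and a level surface $H'$ meeting each face in normal arcs, such that $H$ is isotopic to the result of stabilizing $H'$ some number $s\geq 0$ of times, and
\[\ell(H')\le n-2s.\]
If $H_0$ is closed then $H=H_0$. If also every interior edge has an endpoint in the interior of $M$, we may take $s=0$.
\end{thm}

The proof has five stages. Stage 1 produces $H$, and Stage 2 isotopes it relative to the edges. Stages 3 and 4 find a surface $G$ of which $H$ is a tubing, with $\ell(G)+\chi(G)\le n+\chi(H)$. Stage 5 restores the tubes and handles.

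\begin{rmk}
The order of the stages follows \cite{BacI}, but we assume no result of that series. Stage 1, the honest and dishonest disks of Stage 2, and the simplex used in Stage 3 are adapted from \cite{BacI}. The family in Stage 4 comes from \cite[Theorem 3.2]{Bac10}. The new points are the complex in Stage 2, the identification of what Stages 3 and 4 remove, and its restoration in Stage 5.
\end{rmk}

Twice we use the {\it cubical cone} $B(Z)$ on a finite complex $Z$ with vertices $1,\dots,r$. It is the set of $x\in[0,1]^r$ whose support is empty or a simplex of $Z$. It is contractible. Its {\it base}, where some coordinate equals $1$, is identified with $Z$ by radial projection.

\section{Stage 1: $\plex{\CC(H_0)}\rightarrow\plex{\CC\EE_\bdy(H^\bdy)}$}

\begin{thm}
\label{t:stage1}
There is a level surface $H$, obtained from $H_0$ by isotopies and $\bdy$-compressions, such that $\bdy H$ is normal, no closed component of $H$ lies in a ball, and $h\plex{\CC\EE_\bdy(H^\bdy)}\le n$.
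\end{thm}

\begin{proof}
If $H_0$ is closed this is Lemma \ref{l:homology}. Otherwise $\bdy H_0$ is essential in $\bdy M$ by Lemma \ref{l:cone}. Start with $H=H_0$, so that $h\plex{\CC(H)}\le n$, and isotope $\bdy H$ to meet $\TT^1$ minimally. Then $\bdy H$ is normal, and no base of a boundary edge-compressing disk is parallel into it. As $\bdy M$ is incompressible, these disks have essential traces, so they are $\bdy$-compressing disks.

If $h\plex{\CC\EE_\bdy(H^\bdy)}>n$, Lemma \ref{l:filter}(2) gives a non-empty simplex $\sigma$ of them with $h\plex{\CC(H^\bdy/\sigma)}\le n$. By Lemma \ref{l:cone}, the inessential boundary loops of $H^\bdy/\sigma$ bound disk components. Discarding these does not change the complex. Running an edge through the opening left by a disk of $\sigma$ shows that the new boundary can be made to meet $\TT^1$ fewer times. Replace $H$ by the new surface and repeat. The process stops, and it creates no closed components.
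\end{proof}

\section{Stage 2: $\plex{\CC\EE_\bdy(H^\bdy)}\rightarrow\plex{\CC\EE_\bdy(H^1)}$}

In this section we write $H$ for $H^\bdy$, and put $K=\TT^1\cap M^\bdy$, $\Gamma=\plex{\CC\EE_\bdy(H^\bdy)}$ and $k=h(\Gamma)\le n$.

\begin{dfn}
Consider embeddings $f:H\to M^\bdy$ that are transverse to $K$ and isotopic rel $\bdy H$ to the inclusion. A {\it position} $u$ is a class of such embeddings, two being equivalent if they are joined by a path of them along which the finite set $P_u=f^{-1}(K)$ does not move. Its {\it weight} is $|P_u|$. Taking $f(H)$ level, put $L_u=\plex{\CC\EE_\bdy(f(H)^1)}$.

A {\it $u$-curve} is an actual cooriented loop or arc in $H-P_u$ that either represents a vertex of $L_u$ or is {\it trivial}, meaning that it bounds a disk in $H-P_u$. It is {\it dishonest} if it is a loop bounding a disk in $H$, and {\it honest} otherwise. A {\it system} is a finite, possibly empty, set of disjoint $u$-curves.
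\end{dfn}

An honest curve represents a vertex of $\Gamma$, since $f$ is isotopic to the inclusion. If a system $\tau$ contains honest curves, let $u/\tau$ be the simplex of $\Gamma$ that they span.

Otherwise, choose disjoint disks in $M^\bdy-K$ for the curves of $\tau$, on the indicated sides. On each maximal disk $\delta\subset H$ bounded by a curve of $\tau$, redefine $f$ to parametrize the chosen disk. The old and new disks form a sphere. The ball it bounds contains no other part of the surface, because no closed component lies in a ball. So the new embedding is isotopic to $f$, and it defines a position $u/\tau$. By Lemma \ref{l:disks}(1) this position is independent of the choices. It equals $u$ if all curves of $\tau$ are trivial, and has smaller weight otherwise.

Suppose $\tau\subset\tau'$ and $\tau$ has no honest curve. Let $\tau'/\tau$ consist of the curves of $\tau'$ outside the closed disks bounded by $\tau$. Choosing disks for all of $\tau'$ at once shows that $\tau'/\tau$ is a system for $u/\tau$, and that
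\begin{equation}
\label{e:assoc}
(u/\tau)/(\tau'/\tau)=u/\tau'.
\end{equation}

\begin{dfn}
Let $X$ be the $\Delta$-complex with two kinds of $j$-simplices:
\begin{enumerate}
\item chains $\rho_0\subseteq\dots\subseteq\rho_j$ of non-empty simplices of $\Gamma$, with the usual faces;
\item tuples $(u;\tau_1\subseteq\dots\subseteq\tau_j)$ of a position and systems for it.
\end{enumerate}
For $i\ge1$ the $i$th face of a tuple omits $\tau_i$. The $0$th face is the chain $u/\tau_1\subseteq\dots\subseteq u/\tau_j$ if $\tau_1$ has an honest curve, and is $(u/\tau_1;\tau_2/\tau_1\subseteq\dots\subseteq\tau_j/\tau_1)$ otherwise. The face identities follow from (\ref{e:assoc}). Let $X_w$ consist of the chains, and the tuples with $u$ of weight at most $w$. Thus $X_{-1}$ has the homology of $\Gamma$.
\end{dfn}

\begin{lem}
\label{l:actual}
Let $\tau$ be a system of trivial $u$-curves. Let $\tilde L$ be the complex whose simplices are the systems of non-trivial $u$-curves missing $\tau$. Then $\tilde L\to L_u$ is injective on reduced homology.
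\end{lem}

\begin{proof}
Let $z$ be a cycle whose image bounds a chain $y$. Choose a finite set $\mathcal Y$ of vertices of $\tilde L$ containing those of $z$ and a representative of each vertex of $y$. We may replace $a\in\mathcal Y$ by an isotopic curve that misses $\tau$, $a$, and all members of $\mathcal Y$ that miss $a$. This changes $z$ to a homologous cycle with the same image. By such moves, put $\mathcal Y$ in general position.

Suppose two members form a bigon in $H-P_u$, or a half-bigon whose third side lies in a rectangle. Take one containing no other, with sides on $a$ and $b$. Any member entering it crosses from one of these sides to the other. Push $a$ off itself toward the bigon, and reroute it just beyond $b$. This is a move of the above kind, and it lowers the number of crossings.

When no bigons or half-bigons remain, members that represent equal or adjacent vertices are disjoint. The subcomplex spanned by $\mathcal Y$ then maps to the subcomplex spanned by its image so that the preimage of each simplex is a simplex. This map is a homotopy equivalence, so $z$ bounds.
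\end{proof}

\begin{lem}
\label{l:morse}
If $h(L_u)>k$ for every position $u$, then $H_k(X,X_{-1})=0$.
\end{lem}

\begin{proof}
It suffices to show $H_k(X_w,X_{w-1})=0$ for each $w\ge0$. This chain complex is generated by the tuples of weight $w$. Filter it by the number $p$ of systems $\tau_i$ that contain only trivial curves. The faces numbered $0,\dots,p$ lower $p$ or lie in $X_{w-1}$, and the others preserve $p$.

So the associated graded complex is a direct sum over the initial segments $(u;\tau_1\subseteq\dots\subseteq\tau_p)$. Each summand is the augmented chain complex, shifted up by $p+1$, of the poset of systems that contain $\tau_p$ and a non-trivial curve. (Here $\tau_0=\emptyset$.) Deleting the trivial curves outside $\tau_p$ retracts this poset onto the face poset of the complex $\tilde L$ of Lemma \ref{l:actual}. By that lemma its reduced homology vanishes in degrees below $k$. Hence each summand has no homology in degree $k$.
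\end{proof}

\begin{lem}
\label{l:null}
The inclusion $X_{-1}\to X$ is zero on reduced homology.
\end{lem}

\begin{proof}
Let $Z\subset\Gamma$ be a finite subcomplex. Realize its vertices by disks $D_i$ with traces $c_i$, transverse to $K$, with adjacent ones disjoint. Choose small disjoint disks $\delta_i\subset H-K$, each centered on $c_i$ and missing the other traces. Push $\delta_i$ as a thin finger across all of $D_i$ except a narrow strip along the rest of $\bdy D_i$. Afterwards $c_i$ is the trace of a disk that misses $K$. The loop $\bdy\delta_i$ bounds the old $\delta_i$, and is a dishonest curve that undoes the move.

For a simplex $\sigma$ of $Z$, possibly empty, the moves for $i\in\sigma$ have disjoint supports. Let $u_\sigma$ be the position obtained by making all of them.

The open cubes of $B(Z)$ are indexed by pairs $\rho\subseteq\sigma$, where $\sigma$ is the support and $\rho$ is the set of coordinates equal to $1$. Consider a flag of cubes $(\sigma_0,\rho_0)>\dots>(\sigma_j,\rho_j)$, so that the $\sigma_m$ decrease and the $\rho_m$ increase. If $\rho_0\ne\emptyset$, send the flag to the chain $\rho_0\subseteq\dots\subseteq\rho_j$. Otherwise send it to $(u_{\sigma_0};\tau_1\subseteq\dots\subseteq\tau_j)$, where
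\[\tau_m=\{\bdy\delta_i : i\in\sigma_0-\sigma_m\}\cup\{c_i : i\in\rho_m\}.\]
These curves are disjoint because $\rho_j\subseteq\sigma_j$. The assignment commutes with faces, so it maps the barycentric subdivision of $B(Z)$ to $X$. It sends each cube $(\sigma,\rho)$ of the base into the simplex $\sigma$. Hence on the base it induces the same map on homology as $Z\subset\Gamma$. Since $B(Z)$ is contractible, the lemma follows.
\end{proof}

\begin{thm}
\label{t:stage2}
The surface $H$ can be isotoped rel boundary to a level surface with $h\plex{\CC\EE_\bdy(H^1)}\le n$.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{l:morse} shows that the non-zero group $\tilde H_{k-1}(X_{-1})$ injects into $\tilde H_{k-1}(X)$. This contradicts Lemma \ref{l:null}.
\end{proof}

\section{Stage 3: $\plex{\CC\EE_\bdy(H^1)}\rightarrow\plex{\CC\EE(G^1)}$}

\begin{thm}
\label{t:stage3}
The surface $H$ is a tubing of a level surface $G$ with $\bdy G=\bdy H$ and
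\[h\plex{\CC\EE(G^1)}+\chi(G)\le n+\chi(H).\]
\end{thm}

\begin{proof}
Consider the level surfaces $G$ with $\bdy G=\bdy H$ such that $H$ is a tubing of $G$ along interior edges, and $k=h\plex{\CC\EE_\bdy(G^1)}$ satisfies $k+\chi(G)\le n+\chi(H)$. By Theorem \ref{t:stage2}, $H$ is one of them. Choose one with $|G\cap\TT^1|$ minimal. We claim $h\plex{\CC\EE(G^1)}\le k$.

If not, Lemma \ref{l:filter}(2) gives a non-empty simplex $\sigma$ of disks along interior edges with
\[h\plex{\CC\EE_\bdy(G^1/\sigma)}\le k+1-|\sigma|.\]
We may take their bases to be vertical and at distinct angles around the edges. Add a neighborhood of these disks to $U$. Each interior handle grows to a larger ball, and $A_e$ is replaced by another annulus. By Lemma \ref{l:cone}, every loop of $G^1/\sigma$ that is inessential in one of these annuli bounds a disk component. Such disks are parallel into the annuli, since $M^1$ is irreducible. Enlarge the handles again to swallow them, and call the results $U'_e$ and $U'$. The surface left outside $U'$ has the same complex as $G^1/\sigma$, and it meets the annuli in essential loops. Cap these with disks in $U'$, and isotope $U'$ back to $U$. This gives a level surface $G'$.

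A vertical line through a base of $\sigma$ meets the new loops in two points fewer than it met the old ones. So $|G'\cap\TT^1|\le|G\cap\TT^1|-2$. Cutting along $\sigma$ raises $\chi$ by $|\sigma|$, and discarding disks lowers it. Therefore $\chi(G')\le\chi(G)+|\sigma|-2$, and
\[h\plex{\CC\EE_\bdy((G')^1)}+\chi(G')< k+\chi(G).\]

To contradict minimality, it remains to see that $H$ is a tubing of $G'$. Let $G^+$ be $G$ with its tubes, so that $H$ is obtained from $G^+$ by stabilizing. Move the tubes near the annuli $A_e$, at angles not used by $\sigma$. Then $G^+\cap U'_e$ consists of the slices of $G$, the tubes, one band for each disk of $\sigma$ along $e$, and caps.

Cut $U'_e$ along a horizontal disk between each pair of consecutive slices that are joined by no tube or band. In each resulting ball that contains a slice, $G^+$ is connected. It has boundary there, since no closed component of $H$ lies in a ball. So it is standard. The capping disks of $G'$ in this ball, with consecutive ones joined by a tube along the edge, form a planar standard surface with the same boundary. By Lemma \ref{l:standard}, $G^+$ is a tubing of $G'$, and hence so is $H$.
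\end{proof}

\section{Stage 4: $\plex{\CC\EE(G^1)}\rightarrow\plex{\CC\EE(G_*\cap\Delta)}$}

\begin{thm}
\label{t:stage4}
The surface $H$ is a tubing of a level surface $G_*$ that meets each face in normal arcs and satisfies
\[\ell(G_*)+\chi(G_*)\le n+\chi(H).\]
\end{thm}

\begin{proof}
Take $G$ from Theorem \ref{t:stage3}, and put $L=\plex{\CC\EE(G^1)}$ and $k=h(L)$. Let $\Phi$ be the union of the interior faces in $M^1$. All isotopies in this proof are supported in the interior of $M^1$, so they do not disturb the tubes in $U$. Let $V\subset L$ be spanned by the vertices that have a trace disjoint from $\Phi$.

\begin{clm}
\label{c:family}
After an isotopy, $G$ is transverse to $\Phi$ except at $p$ non-degenerate tangencies, and $h(V)\le k-p$.
\end{clm}

\begin{proof}
We move $\Phi$ instead of $G$. Let $z$ be a $(k-1)$-cycle that is non-zero in the homology of $L$, and let $Z$ be its support. Realize the vertices of $Z$ by disks $D_i$, with adjacent ones disjoint. For each $i$ choose an isotopy $g_i^t$, $0\le t\le 1$, that is supported near $D_i$ and moves $\Phi$ off $D_i$. This is possible because the bases miss $\Phi$. Choose it generically, so that $g_i^t(\Phi)$ is transverse to $G$ except for one non-degenerate tangency at each of finitely many times in $(0,1)$.

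For $x\in B(Z)$ the maps $g_i^{x_i}$ with $x_i>0$ have disjoint supports. Applying all of them to $\Phi$ gives a surface $\Phi_x$, and a corresponding subcomplex $V_x\subset L$. Subdivide each coordinate interval at its times of tangency. This makes $B(Z)$ a cell complex of dimension $k$. On an open cell $c$, the set $G\cap\Phi_x$ changes only by an isotopy of $G$, so $V_x=V_c$ is constant. There are at most $k-\dim c$ tangencies on $c$. Disjointness from $\Phi_x$ is an open condition, so $V_{c'}\subset V_c$ when $c'$ is a face of $c$.

Suppose $h(V_c)>\dim c$ for all $c$. For a cell $c$ of the base, let $\rho(c)$ be the set of $i$ for which $x_i=1$ somewhere on the closure of $c$. This is a non-empty simplex of $V_c$, and $\rho(c')\subseteq\rho(c)$ for each face $c'$. So there is an augmentation-preserving chain map from the base to $L$ carried by $\rho$. It is chain homotopic to the identification of the base with $Z$, since both are carried by supports. Because $\tilde H_{\dim c-1}(V_c)=0$, it extends cell by cell over $B(Z)$, with $c$ carried by $V_c$. Then $z$ bounds, a contradiction. So some $c$ has $h(V_c)\le\dim c\le k-p$.
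\end{proof}

Let $W=\Phi\times[-\epsilon,\epsilon]$ be thin enough that $R=G\cap W$ is a regular neighborhood of $G\cap\Phi$ in $G^1$. Every vertex of $V$ has a trace disjoint from $R$. Consider the curves in which $G$ meets $\Phi\times\{\pm\epsilon\}$.

\begin{clm}
Each loop among these curves is inessential on $G^1$, and each arc is normal.
\end{clm}

\begin{proof}
If some loop is essential, take one that is innermost in its face among such loops. By Lemma \ref{l:disks}(3) it bounds a compressing disk. This disk is a cone point of $V$, contradicting $h(V)<\infty$. So all the loops are inessential. An outermost non-normal arc would now be the trace of an edge-compressing disk, again by Lemma \ref{l:disks}(3), and this too would be a cone point.
\end{proof}

Remove the loops as usual: take one that is innermost in its face, and replace the disk it bounds in $G^1$ with a push-off of the disk it bounds in the face. This is an isotopy, by irreducibility. In the end we have altered only the maximal disks in $G^1$ bounded by the loops. The components of $R$ inside those disks have disappeared, and the others have had their loops capped off. Call the result $R'$.

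A trace that misses $R$ lies outside the maximal disks, and so misses $R'$. A trace that misses $R'$ can be isotoped off those disks. So $V$ is unchanged. Each component of $R'$ meets $\bdy M^1$, because no closed component of $G^1$ lies in a ball.

\begin{clm}
$V$ is the join of the complexes $\plex{\CC\EE(G\cap\Delta)}$, where $\Delta$ runs over the tetrahedra with $W$ removed.
\end{clm}

\begin{proof}
The frontier of $R'$ in $G^1$ consists of arcs. Cutting along them preserves essentiality, isotopy and disjointness of the remaining loops and arcs. Suppose a disk for $G^1$ has its trace in $\Delta$. It meets the faces of $\Delta$ in loops, which bound disks in the faces missing $G$, since $G$ meets those faces only in arcs. Innermost disk surgery then moves the disk into $\Delta$. Conversely, a disk in $\Delta$ is a disk for $G^1$, and disks in different tetrahedra are disjoint.
\end{proof}

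The normal arcs on the two sides of a face have the same endpoints, so they agree up to isotopy. Let $G_*$ be obtained from $G$ by replacing $R'$ with the product of these arcs and $[-\epsilon,\epsilon]$. Then $\ell(G_*)\le h(V)\le k-p$.

Each component of $R'$ is built from disjoint disks, namely the products over its lower arcs and the capped products over its lower loops. To these are attached disjoint bands, one for each saddle, and then caps. So each component is standard, and $\chi(G_*)\le\chi(G)+p$. With Theorem \ref{t:stage3} this gives the required inequality.

Finally, the components of $R'$ over a face come from disjoint connected graphs in that face, each reaching its boundary. So they lie over disjoint subdisks, and no normal arc of one component separates two normal arcs of another. Two normal arcs that are not separated by a third have consecutive endpoints on some side of the face. Hence the arcs of one component can be linked by a tree of segments between consecutive endpoints, and we may include these segments in its subdisk. Attaching tubes to $G_*$ along these segments gives a planar standard surface with the same boundary as the component. By Lemma \ref{l:standard}, $G$ is obtained from $G_*$ by tubes along edges and stabilizations. So $H$ is a tubing of $G_*$.
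\end{proof}

\begin{rmk}
The saddles cannot simply be ruled out, as they are in the last lemma of Stage 5 of \cite{BacI}. A slanted tube lying along a face can touch it in two saddles, with normal arcs on both sides. All the pieces in the tetrahedra may then be normal disks, so that the complex they define is empty.
\end{rmk}

\section{Stage 5: From $G_*$ back to $H$}

In the next three lemmas, $F$ is a surface in a tetrahedron $\Delta$, with normal boundary and no closed components, and $k=h\plex{\CC\EE(F)}$ is finite.

\begin{lem}{\rm [cf. \cite{BacIII}, Theorem 3.2.]}
\label{l:fill}
There is a simplex $\sigma$ of at most $k$ edge-compressing disks such that $F/\sigma$ is a union of disks.
\end{lem}

\begin{proof}
Lemma \ref{l:filter}(1) gives $\sigma$ with $|\sigma|\le k$ and $h\plex{\CC(F/\sigma)}<\infty$. Now apply Lemma \ref{l:cone}.
\end{proof}

\begin{lem}
\label{l:same}
If the two arcs bounding a gap lie on the same component of $F$, then a tube across that gap is a stabilization.
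\end{lem}

\begin{proof}
It suffices to find an edge-compressing disk with base in the gap, for it gives a compressing disk that meets the meridian of the tube once. Take $\sigma$ from Lemma \ref{l:fill}. If no base of $\sigma$ lies in the gap, choose an arc $\beta$ across the gap that misses $\sigma$. Let $\Delta'$ be $\Delta$ with the neighborhoods $N(E)$, $E\in\sigma$, removed. The disks $F/\sigma$ cut $\Delta'$ into balls; let $B$ be the one containing $\beta$.

Each $N(E)$ is cut in two by a strip of $F$. The half that does not contain $E$ is a ball attached along a disk to one of the balls of $\Delta'-F$. Let $B^+$ be the union of $B$ and the halves attached to it. This is a ball whose interior misses $F$. Each disk of $F/\sigma$ separates $\Delta'$. So a chain of disks and strips that leaves $\bdy B^+$ through one of these disks can return only through the same disk. It follows that the ends of $\beta$, being connected in $F$, are joined by an arc $\alpha\subset F\cap\bdy B^+$. The loop $\alpha\cup\beta$ bounds the required disk in $B^+$.
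\end{proof}

The suspension in the next proof is related to those used in \cite{BJ} and \cite{Lee} to construct surfaces of high index.

\begin{lem}
\label{l:different}
Suppose the two arcs bounding a gap lie on different components of $F$, and let $F^+$ be obtained by attaching a tube across the gap. Then $h\plex{\CC\EE(F^+)}\le k+1$.
\end{lem}

\begin{proof}
Let $D$ be the meridian disk of the tube, and $E$ the edge-compressing disk between the tube and the gap. Let $z$ be a $(k-1)$-cycle that is non-zero in the homology of $\plex{\CC\EE(F)}$. Place the tube so close to the gap that it and $E$ miss the finitely many disks realizing $z$. Then $z^+=D*z-E*z$ is a $k$-cycle of $\plex{\CC\EE(F^+)}$.

A disk in the link of $D$ is still a disk for the surface $F$ obtained by compressing along $D$. We check that essential loops stay essential. The two scars of $D$ lie on different components of $F$, so a loop that becomes inessential is parallel to $\bdy D$. If it bounds on the side of $D$, it represents the vertex $D$, which is not in the link. If it bounds on the other side, we get a sphere meeting $F^+$ only in $\bdy D$. That is impossible, since both halves of $F^+$ reach $\bdy\Delta$. So there is a simplicial map $\pi$ from the link of $D$ to $\plex{\CC\EE(F)}$.

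Send a simplex $D*\rho$ to $\pi(\rho)$, and every simplex not containing $D$ to zero. Up to sign, this is a chain map of degree $-1$ between augmented chain complexes. It takes $z^+$ to $z$, so $z^+$ does not bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:stage4}, $H$ is obtained from $G_*$ by $t$ tubes and stabilizations in all, where $\ell(G_*)\le n-2t$. The tubes lie in $U$. One at a time, slide each into an adjacent tetrahedron. If it joins different components there, keep it. By Lemma \ref{l:different} this raises $\ell$ by at most one. Otherwise Lemma \ref{l:same} shows that it is a stabilization, by disks that lie in $M^1$ and so miss the remaining tubes. In that case delete it and count it among the stabilizations.

We end with a level surface $H'$, meeting the faces in normal arcs, from which $H$ is obtained by $s\le t$ stabilizations. Moreover
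\[\ell(H')\le n-2t+(t-s)\le n-2s.\]

Now suppose that $H=H_0$ is closed and that every interior edge has an interior endpoint. Then $H'$ is connected and does not lie in a tetrahedron, so it contains a normal arc. Call the number of rectangles along an edge its degree. If one side of a face has degree one, a tetrahedron is folded along that side, and the other two sides have degree at least two. Hence $H'$ meets an interior edge $e$ of degree at least two.

Let $v$ be an interior endpoint of $e$. That end of $e$ is a vertex of the link of $v$, and it lies in two different triangles of the link. Otherwise it would occupy two corners of a single triangle, whose three sides would then be glued to one another in pairs. Fix two such triangles, that is, two corners of tetrahedra at $v$.

Add to $H'$ small nested spheres $S_1,\dots,S_s$ linking $v$, with $S_1$ outermost. They consist of normal triangles, so $\ell$ is unchanged. Put $S_0=H'$. For $i=1,\dots,s$ in turn, join $S_{i-1}$ to $S_i$ by two tubes along this end of $e$, one in each chosen corner. Each tube ends on a triangle of $S_i$ that carries no earlier tube. By Lemma \ref{l:different}, the resulting surface has $\ell\le\ell(H')+2s\le n$.

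With only the first tube of each pair, the surface is isotopic to $H'$, as one sees by shrinking $S_s,\dots,S_1$ in turn. Each second tube is parallel to the first, and so is a stabilization. The resulting surface is therefore isotopic to $H$.
\end{proof}

\section{From local index to the shape of the pieces}

\begin{lem}
\label{l:ab}
Let $F$ and $k$ be as in Stage 5. Suppose the loops of $\bdy F$ that are not vertex-linking meet the edges of the three opposite pairs in $a$, $b$ and $c=a+b$ points. Then $k\ge ab$.
\end{lem}

\begin{proof}
We may assume $1\le a\le b$. Call these loops {\it long}. Number the vertices so that the long loops meet the edges $01$ and $23$ in $c$ points, $02$ and $13$ in $a$ points, and $03$ and $12$ in $b$ points.

Apply Lemma \ref{l:filter}(1) with $\mathcal A=\{23\}$. It gives a simplex $\sigma$ of at most $k$ disks along the other five edges, with $h(X(F/\sigma))<\infty$. By Lemma \ref{l:cone}, the loops of $\bdy(F/\sigma)$ that miss the rectangle along $23$ bound disk components. Suppose an arc of $\bdy(F/\sigma)$ leaves this rectangle and returns to the same side of it. By Lemma \ref{l:disks}(3), an outermost such arc gives an edge-compressing disk with boundary-parallel trace, and this is a cone point of $X(F/\sigma)$. So there is no such arc. Hence, outside the rectangle, $\bdy(F/\sigma)$ joins the $i$th point on one side to the $i$th point on the other, for every $i$.

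The edge $23$ cuts the long loops into $c$ arcs, each crossing $01$ once. Give them heights $1,\dots,c$, in order from the vertex $0$. Give the triangles around $0,1,2,3$ the heights $1,c,a,b$. Along the edges $02$, $03$, $12$, $13$, the long arcs appear with heights
\[1,\dots,a;\qquad 1,\dots,b;\qquad c,\dots,a+1;\qquad c,\dots,b+1.\]
So on each edge other than $23$, consecutive heights differ by at most one. Each disk of $\sigma$ creates two new connections, and each connection changes the height by at most one.

Consider the $i$th point of the long loops on $23$, counted from $2$. In the face $023$ its height is $a+1-i$ for $i\le a$, and $i-a$ for $i>a$. In the face $123$ it is $a+i$ for $i\le b$, and $c+b+1-i$ for $i>b$. The two differ by $2i-1$ for $i\le a$, by $2a$ for $a<i\le b$, and by $2(c-i)+1$ for $i>b$. Summing,
\[2|\sigma|\ge a^2+2a(b-a)+a^2=2ab. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pieces}]
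The surface $H'$ of Theorem \ref{t:main} has $\ell(H')\le n$, so Lemma \ref{l:ab} gives the first inequality. A component $F$ cannot be cut into disks by fewer than $1-\chi(F)$ arcs, so Lemma \ref{l:fill} gives the second.

It follows that each component has at most $n+1$ boundary loops. Each loop has length at most $4(n+1)$, since $a+b\le ab+1$ when $a,b\ge1$. By Lemma \ref{l:fill}, the component is obtained from disjoint disks by attaching at most $n$ bands along the edges. Disjoint disks in a ball are determined by their boundaries, so there are only finitely many possibilities up to isotopy.
\end{proof}

\end{document}
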